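\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{On sumsets and spectral gaps at large indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $p$ be a prime, let $f:\F_p\to[0,1]$ have support $S$, and let
$\lambda_1,\dots,\lambda_p$ be its normalized Fourier coefficients, listed by
decreasing modulus. Croot and Schoen \cite{CS} proved that a large drop from
$|\lambda_k|$ to $|\lambda_{k+1}|$ forces $S+S$ to cover almost all of $\F_p$,
provided that $k<\log p/\log 4$. They conjectured that $k$ can be as large as
$p^{1/2}$.

We extend the range to a small power of $p$ when $f$ has fixed positive density
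and $|\lambda_k|\geq p^{-c}$. For a set of fixed positive density, a gap
$|\lambda_{k+1}|\leq|\lambda_k|^D$ with $D$ a large constant suffices at any
index $k\leq p/2$. With no assumption on the density or on $|\lambda_k|$, we reach
$$
\log k\ =\ o\big((\log p)^{1/5}\big).
$$
We also treat repeated sums, and we show that the exponent $1/2$ in the
conjecture cannot be raised. The full conjecture remains open.

The unique differences property of Straus \cite{straus}, on which the earlier
proof rests, is not available in these ranges. The main substitute is a ``corner''
property: every subset of $\F_p$ of size $p^{c}$ has an element that is
extreme in almost all of any $c\log p$ given directions.
\end{abstract}

\section{Introduction}

Let $f:\F_p\to[0,1]$ be a function that is not identically $0$. Write $\EE$ for
the average over $\F_p$, and put
$$
\theta\ :=\ \EE f,\qquad e_p(x)\ :=\ e^{2\pi i x/p},\qquad
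\hat f(a)\ :=\ \EE_n f(n)e_p(-an).
$$
List the elements of $\F_p$ as $a_1,\dots,a_p$ in such a way that the numbers
$\lambda_i:=\hat f(a_i)$ satisfy
$$
\theta\ =\ |\lambda_1|\ \geq\ |\lambda_2|\ \geq\ \cdots\ \geq\ |\lambda_p|.
$$
(These moduli are $1/p$ times those in \cite{CS}.) By Parseval,
$k|\lambda_k|^2\leq\theta$. We say that $f$ has a {\it $\gamma$-gap at $k$} if
$$
1\leq k<p,\qquad \lambda_k\neq0,\qquad |\lambda_{k+1}|\ \leq\ \gamma|\lambda_k|.
$$
The proportion of $\F_p$ missed by the sumset of the support of $f$ is
$$
\eps(f)\ :=\ p^{-1}|\{n\in\F_p\ :\ (f*f)(n)=0\}|.
$$

Theorem 1 of Croot and Schoen \cite{CS} says that a $\gamma$-gap at $k$ implies
\begin{equation}\label{cs}
\eps(f)\ \leq\ 2\theta\gamma^2|\lambda_k|^{-2},\qquad\text{provided that }\
k<\frac{\log p}{\log4}.
\end{equation}
They conjectured that comparable bounds hold for all $k<p^{1/2}$. We know of no
later extension of the range. Their proof uses a uniquely represented difference
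of two of $a_1,\dots,a_k$. Using sums instead cannot lead much further: by work of
Bedert \cite{bedert}, Cao and Yuan \cite{CY}, and Hou and Yang \cite{HY}, the
smallest subset of $\F_p$ with no unique sum has size $(\log p)^{2+o(1)}$.

Our first theorem allows $k$ to be a power of $p$.

\begin{theorem}\label{dense}
If $f$ has a $\gamma$-gap at $k$, then
$$
\eps(f)\ \leq\ \gamma^2|\lambda_k|^{-12/\theta}\ +\
\frac{30}{\theta}\left(\frac{\log(1/|\lambda_k|)}{\log p}\right)^{2/3}.
$$
\end{theorem}

\noindent{\bf Remark.} The last term is at most $30c^{2/3}/\theta$ when
$|\lambda_k|\geq p^{-c}$, and this is compatible with $k$ of order $p^c$. For instance,
if $\pm b_1,\dots,\pm b_m$ are distinct and non-zero, then
$\frac12+\frac1{2m}\sum_j\cos(2\pi b_jn/p)$ has a $0$-gap at $k=2m+1$, with
$|\lambda_k|=1/(4m)$.
\bigskip

For sets, no lower bound on $|\lambda_k|$ has to be assumed, because a strong gap
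implies one.

\begin{corollary}\label{sets}
Let $f$ be the indicator function of a set $S$ with $|S|=\theta p$, where
$0<\theta<1$. If $|\lambda_{k+1}|\leq|\lambda_k|^D$ for some $k\leq p/2$ and
$D\geq1$, then
$$
|S+S|\ \geq\ p\,(1-50\,\theta^{-1}D^{-2/3}).
$$
\end{corollary}

The proof shows that a set can have such a gap only at an index $k\leq p^{4/D}$.

The second theorem is effective at every density and for every size of
$|\lambda_k|$, and it keeps the exponents of $\theta$, $\gamma$ and $|\lambda_k|$
in (\ref{cs}).

\begin{theorem}\label{general}
There is an absolute constant $C$ such that, if $f$ has a $\gamma$-gap at $k$, then
$$
\eps(f)\ \leq\ (2k)^C\,\theta\gamma^2|\lambda_k|^{-2}\ +\
C\left(\frac{(\log 2k)^5}{\log p}\right)^{1/7}.
$$
\end{theorem}

\noindent{\bf Remark.} Since $k\leq|\lambda_k|^{-2}$, it follows that a gap
$|\lambda_{k+1}|\leq|\lambda_k|^{C'}$, with $C'$ an absolute constant, gives
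$\eps(f)=o(1)$ whenever $k\to\infty$ and $\log k=o((\log p)^{1/5})$.
\bigskip

We next turn to repeated sums. For the $t$-fold convolution, Theorem 2 of
\cite{CS} allows $k$ up to $(\log p)^{t-1-o(1)}$. Under gap conditions different
from the one used there, we obtain the following ranges.

\begin{corollary}\label{repeated}
There are absolute constants $c,C>0$ for which the following holds. Suppose that
$f$ has a $\gamma$-gap at $k$.

{\rm(i)} If $|\lambda_k|\geq p^{-\theta^3/500}$ and
$\gamma\leq|\lambda_k|^{7/\theta}$, then $f*f*f$ is positive everywhere.

{\rm(ii)} If $\log2k\leq c(\log p)^{1/5}$ and
$\gamma\leq(2k)^{-C}\theta^{-1/2}|\lambda_k|$, then $f*f*f*f$ is positive
everywhere.
\end{corollary}

In the other direction, the case $t=2$ of the next theorem shows that the
conjecture of Croot and Schoen is false beyond $p^{1/2+o(1)}$, even for dense
functions with extremely large gaps.

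\begin{theorem}\label{example}
Let $t\geq2$ and $0<\eta<1/t$. There is $c=c(t,\eta)>0$ such that, for every $D$ and
every sufficiently large prime $p$, there exist $f:\F_p\to[0,1]$ and
$k\leq p^{1-1/t+\eta}$ with
$$
\theta\ \geq\ c,\qquad|\lambda_k|\ \geq\ c/k,\qquad|\lambda_{k+1}|\ \leq\ p^{-D},
$$
for which the $t$-fold convolution $f*\cdots*f$ is positive on at most $\eta p$
points.
\end{theorem}

These results do not settle the conjecture. In Theorem \ref{dense} the admissible
power of $p$ and the required strength of the gap both depend on $\theta$, and
$|\lambda_k|$ must not be too small. Theorem \ref{general} loses a power of $k$
and has a shorter range. Both have an additive error term, which (\ref{cs}) does
not. The following precise form of the conjecture would be optimal by
Theorem \ref{example}, and we have not been able to prove it.
\bigskip

\noindent{\bf Conjecture.} For every $\eta>0$ there is $D$ such that, for large
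$p$, the conditions $k\leq p^{1/2-\eta}$, $\lambda_k\neq0$ and
$|\lambda_{k+1}|\leq|\lambda_k|^D$ imply $\eps(f)\leq\eta$.

\section{Some lemmas}

The first two lemmas are for Theorem \ref{dense}, and the other three are for
Theorem \ref{general}. The first takes the place of unique differences. In its
proof a diagonal metric for a lattice is chosen by a topological covering argument.
McMullen \cite{mcmullen} and Shapira and Weiss \cite{SW} used this device, with
different aims, in their work on Minkowski's conjecture.

\begin{lemma}[Corner Lemma]\label{corner}
Let $A\subseteq\F_p$ have $k\geq1$ elements, and let $r_1,\dots,r_N$ be non-zero
elements of $\F_p$, not necessarily distinct. Then there exist $a\in A$, a set
$I\subseteq\{1,\dots,N\}$ with
$$
N-|I|\ \leq\ N\,\frac{\log k+2N}{\log p},
$$
and signs $s_i=\pm1$, such that
$$
a+\sum_{i\in I'}s_ir_i\ \notin\ A\qquad\text{for every non-empty }I'\subseteq I.
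$$
\end{lemma}

\noindent{\bf Proof of the lemma.} We may assume that $\log p>\log k+2N$, as
otherwise $I=\emptyset$ will do. Define $\pi:\Z^N\to\F_p$ by
$\pi(w)=\sum w_ir_i$. Its kernel $\Lambda$ is a lattice of index $p$. Let
${\bf e}_1,\dots,{\bf e}_N$ be the standard basis.

For $u$ in the simplex $\Delta=\{u\in\R^N:u_i\geq0,\ \sum u_i=1\}$, put
$$
\beta_i\ :=\ \Big(u_i+\frac1{Np^2}\Big)^{-1},\qquad
\|v\|_u^2\ :=\ \sum_i\beta_iv_i^2,
$$
and consider the Voronoi cell
$$
V_u\ :=\ \{v\in\R^N\ :\ \|v\|_u\leq\|v-w\|_u\ \text{ for all }w\in\Lambda\}.
$$
It is a symmetric convex polytope of volume $p$. It lies in $[-p/2,p/2]^N$, because
$p{\bf e}_i\in\Lambda$. Let $v$ be uniformly distributed in $V_u$, let $H$ denote
differential entropy, and set
$$
H_i(u)\ :=\ H(v_i\mid v_1,\dots,v_{i-1}),\qquad\text{so that}\qquad
\sum_iH_i(u)\ =\ \log p.
$$
Each $H_i$ is continuous on $\Delta$. Indeed, only finitely many $w$ matter in the
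definition of the cells, so $1_{V_{u'}}\to1_{V_u}$ almost everywhere as $u'\to u$.
The marginal densities of $v$ therefore vary continuously in $L^1$, and they are
uniformly bounded and supported in a fixed cube.

We first find a $u$ for which the $H_i(u)$ are all equal. Suppose that $u_i=0$, and
choose $j$ with $u_j\geq1/N$, so that $\beta_j/\beta_i\leq p^{-2}$. As $p$ is
prime, ${\bf e}_i+b{\bf e}_j\in\Lambda$ for some integer $b$ with $|b|\leq p/2$.
Every $v\in V_u$ then satisfies
$2|\beta_iv_i+\beta_jbv_j|\leq\beta_i+\beta_jb^2$, whence
$$
|v_i|\ \leq\ \frac12+p^{-2}\Big(\frac{p^2}8+\frac{p^2}4\Big)\ <\ 1.
$$
So $H_i(u)\leq H(v_i)\leq\log2<(\log p)/N$. It follows that every $u\in\Delta$ lies
in one of the closed sets
$$
C_i\ :=\ \{u\in\Delta\ :\ H_i(u)\geq(\log p)/N\}
$$
for an index $i$ with $u_i>0$. The Knaster--Kuratowski--Mazurkiewicz lemma
\cite{KKM} says that closed sets with this property have a common point. Fix such
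a point $u$, and write $V=V_u$.

Next we show that a typical point of $V$ has few small coordinates. For non-empty
$J\subseteq\{1,\dots,N\}$, let $\rho$ be the density of $v_J=(v_i)_{i\in J}$.
Conditioning does not increase entropy, so the chain rule gives
$$
H(v_J)\ \geq\ \sum_{i\in J}H_i(u)\ \geq\ \frac{|J|}N\log p.
$$
By Brunn's theorem $\rho$ is log-concave. It is also even, so its maximum is
$\rho(0)$. We use the known bound $\log\rho(0)\leq|J|-H(v_J)$ (see \cite{BM}),
which can be proved as follows. For $0<y<1$, log-concavity and Jensen's inequality
give
$$
y^{-|J|}\ =\ \int\rho(yx)\,dx\ \geq\
\int\rho(x)\Big(\frac{\rho(0)}{\rho(x)}\Big)^{1-y}dx\ \geq\
e^{(1-y)(\log\rho(0)+H(v_J))},
$$
and we take logarithms, divide by $1-y$ and let $y\to1$. Hence
$$
{\rm Prob}\big(|v_i|\leq1/2\text{ for all }i\in J\big)\ \leq\ \rho(0)\ \leq\
e^Np^{-|J|/N}.
$$
Let $B$ be the set of points of $V$ having more than $N(\log k+2N)/\log p$
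coordinates in $[-1/2,1/2]$. Summing over the possible sets $J$, we get
$$
{\rm vol}(B)\ \leq\ p\cdot2^Ne^N\cdot k^{-1}e^{-2N}\ <\ p/k.
$$

Finally, $\tilde A:=\pi^{-1}(A)$ consists of $k$ cosets of $\Lambda$, and the torus
$\R^N/\Lambda$ has volume $p$. So there is a point $z\in\R^N$ outside $\tilde A+B$.
Let $w\in\tilde A$ be nearest to $z$ in the norm $\|\cdot\|_u$. Then $v:=z-w$ lies in
$V\setminus B$. Take
$$
a\ :=\ \pi(w),\qquad I\ :=\ \{i:|v_i|>1/2\},\qquad s_i\ :=\ {\rm sgn}(v_i).
$$
For non-empty $I'\subseteq I$, the point $w+\sum_{i\in I'}s_i{\bf e}_i$ is strictly
nearer to $z$ than $w$ is, and so it is not in $\tilde A$.
\hfill$\blacksquare$
\bigskip

The geometric mean of a polynomial on the unit circle is at least the modulus of
its leading coefficient. The next lemma is a weak form of this classical fact for
$\F_p$. We test the polynomial against a one-sided Riesz product, whose
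frequencies are sampled at random as in Croot, {\L}aba and Sisask
\cite[Section 3]{CLS}.

\begin{lemma}\label{riesz}
Suppose that $P:\F_p\to{\mathbb C}$ has exactly $k\geq1$ non-zero Fourier
coefficients, each of modulus at least $\delta$. Let $K\geq1$, and let
$\phi:\F_p\to\R$ satisfy
$$
\EE\phi\ =\ 1,\qquad\sum_{r\neq0}|\hat\phi(r)|\ \leq\ K.
$$
If $N$ is a positive integer with $8K(\log k+2N)\leq\log p$, then
$$
\delta^2\ \leq\ \EE_x|P(x)|^2\exp\big(NK^{-2}(\phi(x)-1/2)\big).
$$
\end{lemma}

\noindent{\bf Proof of the lemma.} Choose a random pair $(r,\omega)$ as follows. For
each $r\neq0$, take $(r,\hat\phi(r)/|\hat\phi(r)|)$ with probability
$|\hat\phi(r)|/K$, and divide the remaining probability equally between $(1,1)$
and $(1,-1)$. For each $x$, the mean of $\omega e_p(rx)$ is then $(\phi(x)-1)/K$.
With $\beta:=1/(2K)$, the mean of $|1+\beta\omega e_p(rx)|^2$ is therefore
$$
1+\beta^2+2\beta(\phi(x)-1)/K\ =\ 1+K^{-2}(\phi(x)-3/4).
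$$
Take $N$ independent pairs $(r_i,\omega_i)$, and write $z_i(x)=\omega_ie_p(r_ix)$.
For some outcome we have
\begin{equation}\label{sample}
\EE_x|P(x)|^2\prod_{i=1}^N|1+\beta z_i(x)|^2\ \leq\
\EE_x|P(x)|^2\exp\big(NK^{-2}(\phi(x)-3/4)\big).
\end{equation}

Apply Lemma \ref{corner} to the support of $\hat P$ and to $r_1,\dots,r_N$. It
gives $a$, $I$ and signs $s_i$, with $N-|I|\leq N/(8K)$. Put
$$
Q(x)\ :=\ \prod_{i\in I}\big(1+\beta z_i(x)^{-s_i}\big).
$$
On expanding the product, we see that $\EE_xP(x)Q(x)e_p(-ax)$ is $\hat P(a)$ plus a
combination of the numbers $\hat P(a+\sum_{i\in I'}s_ir_i)$ with
$I'\neq\emptyset$. These numbers all vanish, so $\delta^2\leq\EE|PQ|^2$. Also
$|1+\beta z_i^{\pm1}|=|1+\beta z_i|\geq1-\beta\geq e^{-2\beta}$, and therefore
$$
|Q|^2\ \leq\ e^{4\beta(N-|I|)}\prod_{i=1}^N|1+\beta z_i|^2\ \leq\
e^{N/(4K^2)}\prod_{i=1}^N|1+\beta z_i|^2.
$$
Together with (\ref{sample}), this proves the lemma.
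\hfill$\blacksquare$
\bigskip

We need a second version of the same classical fact, this time along
progressions. Its proof cuts the spectrum at its longest gap, as does the proof of
Lemma 3 in \cite{CS}, and it uses a crude form of Tur\'an's growth estimate for
power sums.

\begin{lemma}\label{jensen}
Let $P$, $k$ and $\delta$ be as in Lemma \ref{riesz}. If $\xi\in\F_p$ is non-zero and
$L\geq32k^4$ is an integer, then
$$
\EE_x\log\max_{|j|\leq L}|P(x+j\xi)|\ \geq\ \log\frac{\delta}{3L}.
$$
\end{lemma}

\noindent{\bf Proof of the lemma.} After a dilation we may assume that $\xi=1$. The
$k$ frequencies of $P$ have integer representatives in an interval of length
$p-p/k$. Centring this interval at $0$, we obtain a function
\begin{equation}\label{expsum}
g(t)\ =\ \sum_{l=1}^kc_le^{2\pi i\omega_lt},\qquad|\omega_l|\leq\frac12-\frac1{2k},
\end{equation}
of a real variable, with $|g(x)|=|P(x)|$ at the integers. Up to a unimodular factor,
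$g$ is a polynomial in $e^{2\pi it/p}$ whose leading coefficient has modulus at
least $\delta$. So Jensen's formula gives
$$
\frac1p\int_0^p\log|g(t)|\,dt\ \geq\ \log\delta.
$$
Translates of $g$ again have the form (\ref{expsum}). It therefore suffices to prove,
for any $g$ of this form, that
\begin{equation}\label{interp}
|g(s)|\ \leq\ 3LM\quad\text{for }0\leq s\leq1,\qquad\text{where }\
M:=\max_{j\in\Z,\ |j|\leq L}|g(j)|.
\end{equation}

Put $z_l=e^{2\pi i\omega_l}$, and let $j>L$. By Newton's interpolation formula, $z^j$
agrees at $z_1,\dots,z_k$ with
$$
\sum_{n=0}^{k-1}h_{j-n}(z_1,\dots,z_{n+1})\,(z-z_1)\cdots(z-z_n).
$$
Here $h_{j-n}$ is the complete homogeneous symmetric polynomial, which has
$\binom jn\leq j^n$ monomials. So $g(j)$ is a combination of $g(0),\dots,g(k-1)$ whose
coefficients have total modulus at most $\sum_{n<k}(2j)^n\leq(2j)^k$. Applying
this to $g(-t)$ as well, we get
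$$
|g(j)|\ \leq\ (2|j|)^kM\qquad\text{for }|j|>L.
$$

Now let ${\rm sinc}\,t=\sin(\pi t)/(\pi t)$, and put
$$
D\ :=\ k(2k+2),\qquad w(t)\ :=\ \Big({\rm sinc}\,\frac{t-s}D\Big)^{2k+2}.
$$
The Fourier transform of $w$ is supported in $[-1/(2k),1/(2k)]$, so that of $gw$ is
supported in $[-1/2,1/2]$. The sampling theorem gives
$g(s)=\sum_jg(j)w(j)\,{\rm sinc}(s-j)$. We have $|w(j)|\leq1$ always, and
$|w(j)|\leq(D/|j|)^{2k+2}$ for $|j|\geq2$. Since $2D^2\leq32k^4\leq L$,
$$
|g(s)|\ \leq\ (2L+1)M+M\sum_{|j|>L}\Big(\frac{2D^2}{|j|}\Big)^k\frac{D^2}{j^2}
\ \leq\ (2L+2)M,
$$
which gives (\ref{interp}).
\hfill$\blacksquare$
\bigskip

The following almost-periodicity theorem is due to Croot, {\L}aba and Sisask
\cite[Theorem 6.2 of the arXiv version]{CLS}, and it builds on work of Croot and
Sisask \cite{CSis} and Sanders \cite{sanders}. We state the special case that we
need.

\begin{lemma}\label{cls}
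There is an absolute constant $C_0$ with the following property. Let
$Z,E\subseteq\F_p$, with $|Z|\geq\alpha p>0$ and $|E|=\eps p>0$, and define
$$
\phi_Z(x)\ :=\ |Z|^{-1}|\{z\in Z\ :\ x+z\in E\}|.
$$
Let $q\geq2$ and $0<\eta\leq\eps^{1/2}$, and put
$$
d\ :=\ C_0q\eta^{-2}\log^2\Big(\frac2{\alpha\eta}\Big)\log\Big(\frac2\alpha\Big)
+C_0\log\Big(\frac1\eps\Big).
$$
Then there is a set $\Gamma\subseteq\F_p$ with $|\Gamma|\leq d$ such that
$$
\EE_x|\phi_Z(x+t)-\phi_Z(x)|^q\ \leq\ \eta^q
$$
whenever $|e_p(rt)-1|\leq\eta\alpha^{1/2}/(C_0d)$ for all $r\in\Gamma$.
\end{lemma}

Fei \cite{fei} has recently saved a logarithm in results of this type. We expect
that this would turn the exponent $5$ in Theorem \ref{general} into $4$, but we have
not checked it.

In \cite{CLS}, Lemma \ref{cls} is used to find long progressions in sumsets. We use
it to show that a Cauchy--Davenport type inequality survives when both sets are
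thickened by a long progression. Below, $\|x\|$ is the distance from $x$ to $\Z$.

\begin{lemma}[Thickening Lemma]\label{thick}
There is an absolute constant $C_1$ with the following property. Let
$E,X,Y\subseteq\F_p$ with $|E|=\eps p>0$, and let $L$ be an integer with
$1000/\eps\leq L\leq p$. Suppose that $|X|,|Y|\geq p/L$, and that
$$
|\{(x,y)\in X\times Y\ :\ x+y\in E\}|\ \leq\ L^{-11}p^2.
$$
Then there is a set $\Gamma\subseteq\F_p$ with $|\Gamma|\leq C_1\eps^{-6}\log^4L$
such that, whenever $\|r\xi/p\|\leq L^{-C_1}$ for all $r\in\Gamma$, the progression
$R=\{j\xi:|j|\leq L\}$ satisfies
$$
|X+R|+|Y+R|\ \leq\ (1-\eps/2)p.
$$
\end{lemma}

\noindent{\bf Proof of the lemma.} Put $\eta:=\eps^2/1000$, so that
$\eta\geq L^{-2}$. To each set $Z$ with $|Z|\geq L^{-3}p$, Lemma \ref{cls} with
$\alpha=L^{-3}$ and $q=10\log L$ attaches a set $\Gamma(Z)$ of size
$O(\eta^{-2}\log^4L)$. Say that $\xi$ {\it suits} $Z$ if $\|r\xi/p\|\leq L^{-C_1}$
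for all $r\in\Gamma(Z)$. When $C_1$ is large, this implies that the conclusion of
Lemma \ref{cls} holds for every $t\in R+R$.

Suppose that $Y_1,\dots,Y_n\subseteq Y$ have size at least $L^{-3}p$, that
$n\leq1/\eta$, and that $\xi$ suits each $Y_i$. Let $\Psi:=\max_i\phi_{Y_i}$. We claim
that
\begin{equation}\label{small}
\EE\,1_{X+R+R}\Psi\ \leq\ 5\eta.
\end{equation}
By hypothesis $\EE\,1_X\phi_{Y_i}\leq L^{-8}$, so $\phi_{Y_i}(x)>\eta$ for at most
$L^{-6}p$ elements $x\in X$. For each of the at most $5L$ elements $t\in R+R$, we have
$|\phi_{Y_i}(x+t)-\phi_{Y_i}(x)|>3\eta$ for at most $3^{-q}p\leq L^{-10}p$ values
of $x$. So $\phi_{Y_i}\leq4\eta$ on $X+R+R$, apart from a set of size at most
$5L(L^{-6}+L^{-10})p\leq\eta^2p$. Since $\Psi\leq1$, the claim follows.

Take $n=1$ and $Y_1=Y$. As $\EE\phi_Y=\eps$ and $\phi_Y\leq1$, (\ref{small}) gives
$|X+R|\leq(1-\eps+5\eta)p$. The same argument applies with $X$ and $Y$ exchanged.
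So if $\xi$ suits both $X$ and $Y$, then
\begin{equation}\label{each}
|X+R|,\ |Y+R|\ \leq\ (1-3\eps/4)p.
\end{equation}

We now construct sets $Y_1=Y,\ Y_2,\ Y_3,\dots$. Given $Y_1,\dots,Y_n$, let
$$
\Gamma\ :=\ \Gamma(X)\cup\Gamma(Y_1)\cup\cdots\cup\Gamma(Y_n).
$$
We stop if this $\Gamma$ gives the required bound for every admissible $\xi$.
Otherwise there is a $\xi$, suiting all these sets, for which $X^*:=X+R$ and
$Y^*:=Y+R$ satisfy $|X^*|+|Y^*|>(1-\eps/2)p$. By (\ref{each}), both have more than
$\eps p/4$ elements.

Let $\nu(z)$ count the representations of $z$ in $X^*+Y^*$. Pollard's theorem
\cite{pollard} states that, for integers $1\leq u\leq\min(|X^*|,|Y^*|)$,
$$
\sum_z\min(u,\nu(z))\ \geq\ u\min(p,\ |X^*|+|Y^*|-u).
$$
Take $u=\lceil\eps p/5\rceil$, which is at most $\eps p/4$ since $\eps p\geq1000$. The
elements $z\notin E$ contribute at most $u(1-\eps)p$, so
$$
\sum_{z\in E}\nu(z)\ \geq\ u(\eps p/2-u)\ \geq\ \eps^2p^2/20\ =\ 50\eta p^2.
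$$
Hence at least $25\eta p$ elements $y^*\in Y^*$ satisfy
$|X^*\cap(E-y^*)|\geq25\eta p$. By pigeonholing, there are $t\in R$ and
$Y_{n+1}\subseteq Y$, with $|Y_{n+1}|\geq25\eta p/(2L+1)\geq L^{-3}p$, such that $y+t$
is one of these elements for every $y\in Y_{n+1}$. For such $y$ we have
$|(X^*+t)\cap(E-y)|\geq25\eta p$. Since $X^*+t\subseteq X+R+R$, this gives
$$
\EE\,1_{X+R+R}\,\phi_{Y_{n+1}}\ \geq\ 25\eta.
$$
Comparing with (\ref{small}), we find that
$$
\EE\max(\Psi,\phi_{Y_{n+1}})\ \geq\ \EE\Psi+20\eta.
$$
As $0\leq\Psi\leq1$, the construction stops with $n\leq1+1/(20\eta)\leq1/\eta$.
At that point $|\Gamma|=O(\eta^{-3}\log^4L)$, as required.
\hfill$\blacksquare$

\section{Proof of Theorem \ref{dense}}

In this section and the next we write $\delta:=|\lambda_k|$, $\eps:=\eps(f)$ and
$$
A:=\{a_1,\dots,a_k\},\qquad P(x):=\sum_{a\in A}\hat f(a)e_p(ax),\qquad
E:=\{n:(f*f)(n)=0\}.
$$
Since $f\geq0$, we have
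\begin{equation}\label{vanish}
f(y)f(n-y)\ =\ 0\qquad\text{for all }n\in E,\ y\in\F_p.
\end{equation}
We may assume that $\eps>0$. This forces $\theta\leq1/2$, and so $\delta\leq1/2$.

Define
$$
\phi(x)\ :=\ (\theta\eps)^{-1}\EE_yf(y)1_E(x+y),\qquad K\ :=\ (\theta\eps)^{-1/2}.
$$
Then $\EE\phi=1$, $0\leq\phi\leq1/\theta$ and $K^2\geq2$. By Cauchy--Schwarz and
Parseval, $\sum_r|\hat\phi(r)|\leq K$. We will show that $P$ is small where $\phi$ is
large, and then apply Lemma \ref{riesz}.

Let $S$ be the support of $f$, and consider the matrix
$$
\big(p^{-1}P(n-y)\big)_{n\in E,\ y\in S}.
$$
Its rank is at most $k$. By (\ref{vanish}), it is a submatrix of the circulant
matrix $\big(p^{-1}(P-f)(n-y)\big)_{n,y\in\F_p}$, whose singular values are all at most
$\gamma\delta$. The squares of the moduli of its entries therefore sum to at most
$k\gamma^2\delta^2\leq\theta\gamma^2$. Since $f\leq1_S$, we conclude that
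\begin{equation}\label{hs}
\EE|P|^2\phi\ \leq\ \gamma^2/\eps.
\end{equation}

Let $N:=\lceil8K^2\log(1/\delta)\rceil$. Then $N\leq9K^2\log(1/\delta)$, and also
$\log k\leq2\log(1/\delta)\leq K^2\log(1/\delta)$. So
$$
8K(\log k+2N)\ \leq\ 152K^3\log(1/\delta).
$$
If the right-hand side exceeds $\log p$, then
$$
\theta\eps\ =\ K^{-2}\ \leq\ 30\left(\frac{\log(1/\delta)}{\log p}\right)^{2/3},
$$
and we are done.

Otherwise Lemma \ref{riesz} applies. The weight $\exp(NK^{-2}(\phi-1/2))$ is at most
$\delta^2$ where $\phi\leq1/4$, and at most $4\phi\,\delta^{-9/\theta}$ elsewhere.
Using $\EE|P|^2\leq\theta\leq1/2$ and (\ref{hs}), we get
$$
\delta^2\ \leq\ \delta^2/2+4\delta^{-9/\theta}\gamma^2/\eps.
$$
Therefore
$$
\eps\ \leq\ 8\gamma^2\delta^{-2-9/\theta}\ \leq\ \gamma^2\delta^{-5-9/\theta}\ \leq\
\gamma^2\delta^{-12/\theta}.
$$
This proves the theorem.
\hfill$\blacksquare$
\bigskip

\noindent{\bf Proof of Corollary \ref{sets}.} We may assume that $\theta\leq1/2$ and
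$D\geq13/\theta$, as the claim is trivial otherwise. The sum $\sum_{x\in S}e_p(x)$ is
a non-zero algebraic integer, so its norm has modulus
$\prod_{i\geq2}p|\lambda_i|\geq1$. Hence
$$
1\ \leq\ p^{k-1}\big(p|\lambda_{k+1}|\big)^{p-k}.
$$
As $k\leq p/2$, this gives $|\lambda_{k+1}|\geq p^{-2}$, and so $\delta\geq p^{-2/D}$.
Theorem \ref{dense} with $\gamma=\delta^{D-1}$ now yields
$$
\eps\ \leq\ 2^{-D}+30\,\theta^{-1}(2/D)^{2/3}\ \leq\ 50\,\theta^{-1}D^{-2/3},
$$
as claimed.
\hfill$\blacksquare$

\section{Proof of Theorem \ref{general}}

By (\ref{cs}) we may assume that $k\geq\log p/\log4$. Let $C$ be large, and suppose
that the theorem fails. Then
\begin{equation}\label{assume}
\theta\gamma^2\delta^{-2}\ <\ (2k)^{-C}\qquad\text{and}\qquad
\eps^{-7}(\log2k)^5\ <\ C^{-7}\log p.
\end{equation}
In particular $1/\eps\leq\log p\leq2k$. So $L:=(2k)^{11}$ satisfies $L\geq32k^4$ and
$1000/\eps\leq L\leq p$. We will use Lemma \ref{thick} to show that $P$ is too small
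along progressions of length $2L+1$, contradicting Lemma \ref{jensen}.

We first prove that
\begin{equation}\label{pairs}
\EE_{x,y}|P(x)P(y)|^21_E(x+y)\ \leq\ 2k^2\theta\gamma^2\delta^2.
\end{equation}
This is the modulation argument of \cite{CS}, applied to all differences at once.
For fixed $n$, the Fourier coefficient of $x\mapsto f(x)f(n-x)$ at $d$ is
$$
\sum_a\hat f(a+d)\hat f(a)e_p(an)\ =\ G_d(n)+G'_d(n),
$$
where $G_d$ collects the terms in which both $a$ and $a+d$ lie in $A$. By
(\ref{vanish}), $G_d=-G'_d$ on $E$. Every term of $G'_d$ has a factor of modulus at
most $\gamma\delta$, so Parseval gives $\EE|G'_d|^2\leq2\theta\gamma^2\delta^2$. Finally,
$$
\EE_x|P(x)P(n-x)|^2\ =\ \sum_{d\in A-A}|G_d(n)|^2.
$$
Summing over $n\in E$ and using $|A-A|\leq k^2$, we obtain (\ref{pairs}).

Now put $B:=\max|P|$, which is at least $\delta$, and let
$$
g(x):=\log\frac{B^2}{|P(x)|^2}\in[0,\infty],\qquad
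T:=2\log\frac{10L^2B^2}{\delta^2},\qquad J:=\lceil2/\eps\rceil.
$$
For $0\leq j\leq J$ define
$$
X_j\ :=\ \{x\ :\ g(x)\leq\log(2k)+jT/J\}.
$$
By Cauchy--Schwarz, $\EE|P|^2\geq B^2/k$. Hence $|X_j|\geq|X_0|\geq p/(2k)\geq p/L$. If
$x\in X_j$ and $y\in X_{J-j}$, then
$$
|P(x)P(y)|^2\ \geq\ \frac{B^4e^{-T}}{4k^2}\ =\ \frac{\delta^4}{400k^2L^4}.
$$
By (\ref{pairs}) and (\ref{assume}), the number of such pairs with $x+y\in E$ is at most
$$
800k^4L^4\theta\gamma^2\delta^{-2}p^2\ \leq\ L^{-11}p^2.
$$

So Lemma \ref{thick} applies to each pair $X_j,X_{J-j}$. The union $\Gamma$ of the
resulting $J+1$ sets has size $O(\eps^{-7}\log^4L)$, and (\ref{assume}) gives
$\lceil L^{C_1}\rceil^{|\Gamma|}<p$. By the box principle there is $\xi\neq0$ with
$\|r\xi/p\|\leq L^{-C_1}$ for all $r\in\Gamma$. Let $R:=\{i\xi:|i|\leq L\}$ and
$m_j:=|X_j+R|/p$. Then
$$
m_j+m_{J-j}\ \leq\ 1-\eps/2\qquad\text{for }0\leq j\leq J.
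$$

Put $g^*(x):=\min_{t\in R}g(x+t)$. If $x\notin X_j+R$ then $g^*(x)>jT/J$. Hence
$$
\EE g^*\ \geq\ \frac TJ\sum_{j=1}^J(1-m_j)\ \geq\
\frac TJ\left(\frac{J+1}2\Big(1+\frac\eps2\Big)-1\right)\ \geq\ \frac T2.
$$
On the other hand, Lemma \ref{jensen} says that
$$
\EE g^*\ \leq\ \log\frac{9L^2B^2}{\delta^2}\ <\ \frac T2.
$$
This contradiction proves the theorem.
\hfill$\blacksquare$
\bigskip

\noindent{\bf Proof of Corollary \ref{repeated}.} Let $S$ be the support of $f$, so that
$|S|\geq\theta p$. We may assume that $\theta\leq1/2$. In case (i), Theorem \ref{dense}
gives $\eps\leq\theta^4+\theta/2<\theta$. So $S+S$ meets $n-S$ for every $n$. In case
(ii), Theorem \ref{general} gives $\eps<1/2$, if $c$ is small enough and $C$ is large
enough. So $S+S$ meets $n-(S+S)$ for every $n$.
\hfill$\blacksquare$

\section{Proof of Theorem \ref{example}}

We construct a small set in which every element is the centre of a box of high
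dimension, and take it as the large spectrum of $f$. For boxes of dimension one, that
is, for progressions, small sets of this kind were constructed from digit expansions
by Nagy and Pach \cite{NP}. The set $A_0$ below is a variant of theirs.

Fix an integer $N>1/\eta$ with $N\equiv1\pmod t$, and put $s:=N-(N-1)/t$. Then
$$
s<N,\qquad t(N-s)<N,\qquad s/N\leq1-1/t+\eta/2.
$$
Let
$$
M:=\lceil p^{1/N}\rceil,\qquad m:=\lfloor p^{\eta/(8N^2)}\rfloor,\qquad
r_i:=M^{i-1}\in\F_p\quad(1\leq i\leq N).
$$
For each $z\in\F_p$ fix an expansion $z=\sum_id_i(z)r_i$ with $0\leq d_i(z)<M$, taking
all $d_i(0)=0$. Define
$$
U:=\{0\}\cup\{u\in\Z:M\leq|u|\leq M+m\},\qquad
Z:=\Big\{\sum_iu_ir_i\ :\ u_i\in U\Big\},
$$
$$
O_i\ :=\ \Big\{\sum_{l<i}u_lr_l+\sum_{l>i}d_l(z)r_l\ :\ u_l\in U,\ z\in Z\Big\}.
$$
Say that an element of $\F_p$ has {\it type $i$} if it equals $o+ur_i$ with $o\in O_i$ and
$|u|\leq M$. An element may have several types, and we read types modulo $N$. Let
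$A_0$ be the set of elements that have a type. Then
$$
|A_0|\ \leq\ N(2m+3)^{2N}(2M+1).
$$

If $o\in O_i$ and $u\in U$, then $o+ur_i$ has type $i+1$. For $i<N$ this is immediate
from the definitions. For $i=N$ it holds because $o+ur_N\in Z$, and the expansion of
any element of $Z$ shows that it has type $1$. Consequently, if $a$ has type $i$, then
$a+ur_i\in A_0$ for all $|u|\leq m$.

Let $A_1$ be the $s$-fold sumset of $A_0$. We claim that every $a\in A_1$ is a sum of
$s$ elements of distinct types. Start from any representation, and label each summand
with one of its types. Suppose that two summands $o+ur_i$ and $o'+u'r_i$ carry the same
label $i$. Increase $u$ and decrease $u'$ in unit steps until $u=M$ or $u'=-M$. Then
give the label $i+1$ to one summand that has reached its limit, and leave the other
with the label $i$. A label that is in use stays in use under this operation. Since
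$s<N$, some label is therefore never used, and no summand can move past it. So the
process terminates, which proves the claim.

Let $I_a$ be the resulting set of $s$ labels. Since $0$ has every type, we have
\begin{equation}\label{box}
a+\sum_{i\in I_a}u_ir_i\in A_1\quad\text{and}\quad\sum_{i\in I_a}u_ir_i\in A_1
\qquad\text{whenever all }|u_i|\leq m.
\end{equation}
Put $A:=A_1\cup(-A_1)$ and $k:=|A|$. Then $k\leq2|A_0|^s\leq p^{1-1/t+\eta}$ for
large $p$.

Let $\rho:=\eta/(4tN)$. Fix a smooth function $\psi:\R/\Z\to[0,1]$ that is supported in
$[-\rho,\rho]$, has $\psi(0)=1$, and has non-negative Fourier coefficients
$\hat\psi(u)$. A suitably scaled convolution square of an even, non-negative bump
function will do. Write $b:=\hat\psi(0)>0$, and define $f:\F_p\to[0,1]$ by
$$
f(x)\ :=\ \frac1{|A_1|}\sum_{a\in A_1}\frac{1+\cos(2\pi ax/p)}2
\prod_{i\in I_a}\psi(r_ix/p).
$$
The summand corresponding to $a$ equals
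$$
\Big(\frac12+\frac{e_p(ax)}4+\frac{e_p(-ax)}4\Big)
\sum_{u\in\Z^{I_a}}\ \prod_{i\in I_a}\hat\psi(u_i)e_p(u_ir_ix),
$$
and all the coefficients here are non-negative. The terms with $u=0$ show that
$\theta\geq b^s/2$, and that $\hat f(n)\geq b^s/(4k)$ for $n\in A$. If $n\notin A$, then by
(\ref{box}) only terms with some $|u_i|>m$ contribute to $\hat f(n)$. Since
$\sum_u\hat\psi(u)=1$, this gives
$$
\hat f(n)\ \leq\ s\sum_{|u|>m}\hat\psi(u).
$$
As $\psi$ is smooth, the last expression is smaller than any fixed power of $1/p$ once
$p$ is large. So the $k$ largest coefficients of $f$ are those on $A$, and the stated
bounds hold with $c=b^s/4$.

Finally, if $f(x)>0$ then $\|r_ix/p\|\leq\rho$ for at least $s$ indices $i$. Because
$t(N-s)<N$, any $t$ such points $x$ have one of these indices in common, and their sum
$n$ satisfies $\|r_in/p\|\leq t\rho$ for that index. Each $r_i$ is non-zero, so the
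$t$-fold convolution of $f$ is positive on at most $N(2t\rho p+1)\leq\eta p$ points.
\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{bedert} B. Bedert, {\it On unique sums in Abelian groups},
Combinatorica {\bf 44} (2024), 269--298.

\bibitem{BM} S. Bobkov and M. Madiman, {\it The entropy per coordinate of a random
vector is highly constrained under convexity conditions}, IEEE Trans. Inform.
Theory {\bf 57} (2011), 4940--4954.

\bibitem{CY} J.-L. Cao and Y. Yuan, {\it A second-logarithm lower bound for sets with
no unique sums}, arXiv:2608.06728.

\bibitem{CLS} E. Croot, I. {\L}aba and O. Sisask, {\it Arithmetic progressions in
sumsets and $L^p$-almost-periodicity}, Combin. Probab. Comput. {\bf 22} (2013),
351--365; arXiv:1103.6000.

\bibitem{CS} E. Croot and T. Schoen, {\it On sumsets and spectral gaps},
Acta Arith. {\bf 136} (2009), 47--55; arXiv:0708.0381.

\bibitem{CSis} E. Croot and O. Sisask, {\it A probabilistic technique for finding
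almost-periods of convolutions}, Geom. Funct. Anal. {\bf 20} (2010), 1367--1396.

\bibitem{fei} Y. Fei, {\it Improved almost-periodicity bounds and the
Bogolyubov--Ruzsa lemma}, arXiv:2611.38354.

\bibitem{HY} J. Hou and K. Yang, {\it A near-quadratic lower bound for sets with no
unique sums}, arXiv:2610.09349.

\bibitem{KKM} B. Knaster, C. Kuratowski and S. Mazurkiewicz, {\it Ein Beweis des
Fixpunktsatzes f\"ur $n$-dimensionale Simplexe}, Fund. Math. {\bf 14} (1929),
132--137.

\bibitem{mcmullen} C. T. McMullen, {\it Minkowski's conjecture, well-rounded lattices
and topological dimension}, J. Amer. Math. Soc. {\bf 18} (2005), 711--734.

\bibitem{NP} J. Nagy and P. P. Pach, {\it The Alon--Jaeger--Tarsi conjecture via
group ring identities}, arXiv:2107.03956.

\bibitem{pollard} J. M. Pollard, {\it A generalisation of the theorem of Cauchy and
Davenport}, J. London Math. Soc. (2) {\bf 8} (1974), 460--462.

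\bibitem{sanders} T. Sanders, {\it On the Bogolyubov--Ruzsa lemma},
Anal. PDE {\bf 5} (2012), 627--655.

\bibitem{SW} U. Shapira and B. Weiss, {\it Stable lattices and the diagonal group},
arXiv:1609.08481.

\bibitem{straus} E. G. Straus, {\it Differences of residues (mod $p$)},
J. Number Theory {\bf 8} (1976), 40--42.

\end{thebibliography}
\end{document}
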